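\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dm}{\nabla_\mu\cdot}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\Ch}{C_{\mathrm{Ch}}}
\newcommand{\DM}{(\mathrm{DM}_s)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Dacorogna--Moser maps on $\R^d$: optimal regularity and a characterization by the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

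\begin{abstract}
Chaintron and Picco recently built globally regular transport maps from a strictly asymptotically log-concave measure $\mu$ on $\R^d$ to its perturbations $(1+\varphi)\cdot\mu$. Their maps are as regular as $\varphi$. We show that a full derivative can be gained, globally and in every H\"older class, and that convexity is not needed. Under a local regularity condition on $\log\mu$, which allows for superexponential growth, such maps exist if and only if $\mu$ satisfies a Poincar\'e inequality. On the line, and for radial measures that are smooth near the origin, the regularity condition is necessary as well, so that the characterization is complete. When $\nabla^2\log\mu$ and its derivatives are bounded, we further obtain dimension-free estimates, and we show that the best constant for small perturbations is governed by the Cheeger constant. The main tool is a right inverse of the weighted divergence, built from a Lyapunov vector field and a Schauder estimate for a degenerate elliptic operator.
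\end{abstract}

\section{Introduction}

Transport maps with bounded derivatives carry quantitative information from one probability measure to another, such as functional inequalities or error bounds for sampling. A classical source of such maps is the work of Moser \cite{Mos} and of Dacorogna and Moser \cite{DM}. On a smooth bounded domain, two positive densities of class $C^s$ with the same mass are related by a diffeomorphism of class $C^{s+1}$, for every non-integer $s>0$. No more can be gained, since the image density involves the Jacobian of the map.

In this article, $\mu=e^{-V}\d x$ is a probability measure on $\R^d$ with $V$ continuous. To move $\mu$ to $(1+\varphi)\cdot\mu$, Moser's method solves
\begin{equation}\label{eq:div}
\dm u:=\nabla\cdot u-\nabla V\cdot u=\varphi
\end{equation}
and follows the flow of $-u/(1+t\varphi)$ for $t\in[0,1]$. Chaintron and Picco \cite[Theorem 1.2]{CP} carried this out on $\R^d$, with $u$ a gradient. They assume that $\nabla V,\dots,\nabla^{n+1}V$ are Lipschitz for some $n\ge1$, and that $V$ is strictly asymptotically convex:
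\[
\liminf_{|x-y|\to\infty}\frac{\langle\nabla V(x)-\nabla V(y),x-y\rangle}{|x-y|^2}>0 .
\]
They obtain a transport map $T$ with $\|T^{\pm1}-\Id\|_{W^{n,\infty}}\le C\|\varphi\|_{W^{n,\infty}}$. In \cite[Remark 1.3]{CP} they leave room for a fractional improvement, but they do not expect global bounds of higher order.

We ask for which measures the bounded-domain theorem holds on $\R^d$ in its full strength. Fix a non-integer $s>0$. We write $\|\cdot\|_s$ for the norm of the space $C^s$ of bounded H\"older functions on $\R^d$, and $C^s_\mu$ for the subspace of functions with zero $\mu$-mean.

\begin{defn}[Dacorogna--Moser property]
The measure $\mu$ satisfies $\DM$ if for all $M,\delta>0$ there is $C>0$ such that the following holds. For every $\varphi\in C^s_\mu$ with $\|\varphi\|_s\le M$ and $\varphi\ge-1+\delta$, there is a diffeomorphism $T$ of $\R^d$ with
\begin{equation}\label{eq:DM}
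T_\#\mu=(1+\varphi)\cdot\mu,\qquad \|T-\Id\|_{s+1}+\|T^{-1}-\Id\|_{s+1}\le C\|\varphi\|_s .
\end{equation}
\end{defn}

Our answer involves a global condition and a local one. For the global one, let $\CP,\Ch\in(0,\infty]$ be the best constants in the Poincar\'e and Cheeger inequalities
\[
\mathrm{Var}_\mu(f)\le \CP\int|\nabla f|^2\d\mu,\qquad \inf_{c\in\R}\int|f-c|\d\mu\le\Ch\int|\nabla f|\d\mu ,
\]
for bounded Lipschitz $f$. Classically, $\CP\le4\Ch^2$. The local condition says that $\nabla V$ is regular once it has been divided by a regular version of its size.

\begin{defn}[Admissible scale]\label{def:scale}
A function $r:\R^d\to(0,\infty)$ is an admissible scale of order $s$ for $\mu$, with constant $K\ge1$, if $V$ is continuously differentiable and
\[
\|r\|_{s+1}\le K,\qquad \|r\nabla V\|_s\le K,\qquad r\,(1+|\nabla V|)\ge 1/K .
\]
\end{defn}

Such a scale exists under the assumptions of \cite{CP}. It also exists for $V=(1+|x|^2)^{p/2}$, $p\ge1$, and for $V=e^{|x|^2}$, up to normalizing constants; see Remark \ref{rem:examples}.

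\begin{thm}[Optimal Dacorogna--Moser theorem on $\R^d$]\label{thm:main}
Let $s>0$ be a non-integer.
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ has an admissible scale of order $s$ and $\CP<\infty$, then $\DM$ holds. Moreover,
\begin{equation}\label{eq:decay}
|T(x)-x|+|T^{-1}(x)-x|\le\frac{C\|\varphi\|_s}{1+|\nabla V(x)|},\qquad x\in\R^d .
\end{equation}
The constants in \eqref{eq:DM} and \eqref{eq:decay} depend only on $d,s,K,\CP,M,\delta$.
\item If $\DM$ holds, then $\Ch<\infty$, and hence $\CP<\infty$.
\item Assume that $d=1$, or that $V$ is radial and of class $C^{s+1}$ near the origin. If $\DM$ holds, then $\mu$ has an admissible scale of order $s$.
\end{enumerate}
\end{thm}

Thus, among measures with an admissible scale, $\DM$ is equivalent to the Poincar\'e inequality. In the cases covered by (iii), it is equivalent to the two conditions of (i) taken together. The local condition cannot be dropped in any dimension, even for smooth uniformly convex $V$; see Remark \ref{rem:counter}. We do not obtain a complete characterization for non-radial measures in dimension $d\ge2$. There, we prove that the scale is necessary only for a weighted form of the linear problem (Proposition \ref{prop:div}).

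Under the regularity assumption of \cite{CP}, a second construction removes the dependence on the dimension. Derivatives are always measured in operator norm.

\begin{thm}[Dimension-free estimates]\label{thm:free}
Let $s>0$ be a non-integer. Assume that $\nabla^jV$ is $K$-Lipschitz for $1\le j\le\lfloor s\rfloor+1$, and that $\Gamma:=1+\Ch<\infty$. Then $\DM$ holds, with
\[
\|T-\Id\|_{s+1}+\|T^{-1}-\Id\|_{s+1}\le C\,\Gamma\|\varphi\|_s\exp\big(C\,\Gamma\|\varphi\|_s\big),
\]
where $C$ depends only on $s,K,M,\delta$. Furthermore, let $C_*$ be the infimum of the constants for which \eqref{eq:DM} can be achieved for all sufficiently small $\varphi\in C_\mu^s$. Then
\[
C^{-1}(1+\Ch)\le 1+C_*\le C\,(1+\Ch),
\]
where $C$ depends only on $s$ and $K$.
\end{thm}

In this setting $\Ch\le C(\sqrt{\CP}+\sqrt K\,\CP)$ with a universal $C$ \cite{Led,DPM}, so the Poincar\'e inequality is again the only global requirement.

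\begin{rmk}[Comparison with \cite{CP}]
The assumptions of \cite[Theorem 1.2]{CP} imply a Poincar\'e inequality \cite[proof of Proposition 2.1]{CP}. Both theorems above therefore apply under these assumptions, for all non-integer $s<n+1$. For $0<\alpha<1$, data in $W^{n,\infty}$ give $T-\Id\in C^{n+\alpha}$, and data in $C^{n+\alpha}$ give $T-\Id\in C^{n+1+\alpha}$. The $W^{n,\infty}$ bound on $T^{\pm1}-\Id$ already holds for data in $C^{n-1+\alpha}$. A restriction on $s$ is unavoidable, since a full derivative cannot be gained from merely continuous data when $d\ge2$ \cite{BK,McM}.
\end{rmk}

\subsection{Literature review}

\paragraph{Transport maps on $\R^d$.}
The heat-flow map of Kim and Milman \cite{KM} is Lipschitz, with a dimension-free constant, from a uniformly log-concave measure to its log-Lipschitz perturbations \cite{FMS}. Conforti and Eichinger \cite{CE} relaxed uniform convexity to asymptotic convexity, and Gw\'o\'zd\'z \cite{Gwo} proved Lipschitz bounds for the Brenier map under log-Lipschitz perturbations. These works allow for unbounded perturbations of the potential, which we do not treat, but they rely on convexity at large distances. For a Gaussian source, St\'ephanovitch \cite{Ste} showed that the heat-flow map gains one derivative up to a logarithmic factor. We are not aware of an earlier global result for general measures with a spectral gap.

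\paragraph{The linear equation.}
Global Schauder estimates for resolvent equations with unbounded drift are proved in \cite{Lun,KP}. For the Poisson equation with general unbounded coefficients, \cite{XXZ} gives bounds in terms of local norms of the coefficients, which may grow at infinity. To prove Theorem \ref{thm:main}, we give up looking for a gradient solution of \eqref{eq:div}. This leads to a degenerate operator. We estimate it by barriers and rescaling, in the manner of the boundary regularity theory of Han and Xie \cite{HX}, where the degeneracy is given by a defining function of the boundary.

\paragraph{Other ideas that we use.}
The duality between linear isoperimetric inequalities and bounded primitives of volume forms goes back to Sullivan and Gromov; see \cite{Sik}. The equivalence between Poincar\'e inequalities and Lyapunov functions is established in \cite{CGZ}, and we use the Lax--Milgram construction of \cite{CG}. Our nonlinear argument follows the two steps of \cite{DM}: a fixed point for small data, then Moser's flow for smoother data. Theorem \ref{thm:free} instead uses a regularizing interpolation, as in \cite{RY,KM,Ste}, and differentiates the semigroup as in \cite[Proposition 2.1]{CP}.

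\subsection{Notations}
\begin{itemize}
\item We write $s=m+\alpha$ with $m=\lfloor s\rfloor$, and we set $\sigma:=\min\{s/2,1/4\}$ and $\kappa:=\sigma/(1+\sigma)$.
\item For an integer $k\ge0$, $\|f\|_k:=\max_{j\le k}\|\nabla^jf\|_{L^\infty}$. For $0<\gamma<1$, $\|f\|_{k+\gamma}:=\|f\|_k+[\nabla^kf]_\gamma$, where $[\,\cdot\,]_\gamma$ is the H\"older seminorm.
\item As in \cite{CP}, $\Delta_\mu:=\dm\nabla$. If $B$ is a ball, $jB$ is the concentric ball with $j$ times the radius.
\item Given a positive $r\in C^{s+1}$, we set $a:=r\nabla V$. For $\tau\in\{\sigma,s\}$, $\X^\tau$ is the Banach space of vector fields such that
\[
\|u\|_{\X^\tau}:=\|u\|_{\tau+1}+\|u/r\|_\tau<\infty .
\]
\end{itemize}

\section{Statement of the main results}

This section contains the linear results behind Theorems \ref{thm:main} and \ref{thm:free}.

\subsection{The weighted divergence equation}

\begin{prop}[Right inverse of the divergence]\label{prop:div}
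Let $V$ be continuously differentiable and let $r\in C^{s+1}$ be positive. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $r$ is an admissible scale of order $s$, and $\CP<\infty$;
\item the image of $\X^s$ under $u\mapsto\dm u$ is $C^s_\mu$.
\end{enumerate}
In this case there is a linear map $R:C^s_\mu\to\X^s$ such that $\dm R\varphi=\varphi$ and
\[
\|R\varphi\|_{\X^\tau}\le C\|\varphi\|_\tau,\qquad\tau\in\{\sigma,s\},
\]
where $C$ depends only on $d,s,K,\CP$.
\end{prop}

Up to a compactly supported correction, we look for $R\varphi$ in the form $r^2\nabla\Psi+\Psi U$. The field $U$ is given by the next result, and the Poincar\'e inequality enters the construction only through it.

\begin{prop}[Lyapunov vector field]\label{prop:lyap}
Assume (a). There are a ball $B$ with radius in $[c,1]$ and a vector field $U$ such that
\[
\|U\|_{\X^s}\le C,\qquad \dm U\le-c\ \text{ outside }4B,\qquad r\ge c\ \text{ on }5B,
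\]
where $c,C>0$ depend only on $d,s,K,\CP$.
\end{prop}

The equation for $\Psi$ then has a zeroth-order term of the good sign, and it is solved by the following estimate. No lower bound on $r$ is assumed.

\begin{prop}[Degenerate Schauder estimate]\label{prop:schauder}
Let $K\ge1$. Let $r>0$ and $q\ge1/K$ be functions and $p$ a vector field, with $\|r\|_{s+1},\|p\|_s,\|q\|_s\le K$. Set
\[
A\Psi:=r^2\Delta\Psi+r\,p\cdot\nabla\Psi-q\Psi .
\]
For every $g\in C^s$, the equation $A\Psi=g$ has a unique bounded classical solution, and
\[
\|\Psi\|_s+\|r\nabla\Psi\|_s+\|r^2\nabla^2\Psi\|_s\le C(d,s,K)\|g\|_s .
\]
\end{prop}

\begin{rmk}[Examples of scales]\label{rem:examples}
Suppose that
\[
\|\nabla V\|_{C^s(B(x,1))}\le C(1+|\nabla V(x)|),\qquad x\in\R^d .
\]
A mollification $\lambda$ of $1+|\nabla V|$ at unit scale is then comparable to $1+|\nabla V|$ and satisfies $|\nabla^j\lambda|\le C_j\lambda$. Hence $r=1/\lambda$ is admissible. This covers the potentials of \cite{CP} for $s<n+1$, as well as $(1+|x|^2)^{p/2}$ and $\sum_i(1+x_i^2)^{p/2}$ for $p\ge1$. For $V=e^{|x|^2}$, one can take $r=(1+|\nabla V|^2)^{-1/2}$.
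\end{rmk}

\begin{rmk}[Convexity does not suffice]\label{rem:counter}
Let $r$ be admissible, let $|\nabla V(x_k)|\to\infty$, and let $|y_k-x_k|\le1/|\nabla V(x_k)|$. Then $r(x_k)\to0$, so that $|a(x_k)|\ge1/(2K)$ and $|y_k-x_k|\le2Kr(x_k)$ for large $k$. Inequality \eqref{eq:glaeser} below gives $r(y_k)/r(x_k)\to1$. Since $a$ is uniformly continuous, $|\nabla V(y_k)|/|\nabla V(x_k)|\to1$.

Now take $V(x)=v(|x|)$ with $v$ smooth, $v'(\varrho)=\varrho$ near $0$, $v''\ge1$, and $v'(k+1/v'(k))\ge2v'(k)$ for all integers $k\ge2$. Then $V$ is smooth and $\nabla^2V\ge I$, but there is no admissible scale. By Theorem \ref{thm:main}(iii), $\DM$ fails for every $s$.
\end{rmk}

\subsection{Dimension-free parabolic estimates}

Let $(S_t)_{t\ge0}$ be the semigroup generated by $\Delta_\mu$. Only short times are needed for Theorem \ref{thm:free}.

\begin{prop}[Parabolic estimates]\label{prop:parab}
Assume that $\nabla^jV$ is $K$-Lipschitz for $1\le j\le m+1$. For $0<t\le1$, $0\le\gamma<1$ and integers $0\le k\le m+1$,
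\begin{align}
\|S_tg\|_{k+1+\gamma}&\le Ct^{-(1+\gamma)/2}\|g\|_k,\label{eq:par1}\\
\|S_tg\|_{m+2+\gamma}&\le Ct^{-1+(\alpha-\gamma)/2}\|g\|_s,\label{eq:par2}
\end{align}
where $C$ depends only on $s,\gamma,K$.
\end{prop}

\section{Proofs}

\subsection{Preliminary estimates}

We use the interpolation inequalities between the norms $\|\cdot\|_\tau$ and the following standard bounds \cite[Appendix A]{Hor}:
\begin{align}
\|fg\|_\tau&\le C(\|f\|_\tau\|g\|_0+\|f\|_0\|g\|_\tau),\label{eq:prod}\\
\|\Xi(f)-\Xi(0)\|_\tau&\le C\|f\|_\tau,\label{eq:moser}\\
\|f\circ(\Id+z)\|_\tau&\le C\|f\|_\tau(1+\|z\|_\tau)\quad\text{if }\|z\|_1\le1.\label{eq:comp}
\end{align}
In \eqref{eq:moser}, $\Xi$ is smooth near a fixed compact convex set containing $0$ and the range of $f$.

For scalar functions, the constants in \eqref{eq:prod}, in \eqref{eq:moser} and in the interpolation inequalities do not depend on $d$. Indeed, up to a factor $2$, $\|f\|_\tau$ is the supremum of the norms of the restrictions of $f$ to affine subspaces of dimension at most $\tau+1$. The chain rule also gives
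\begin{equation}\label{eq:chain}
\|f\circ(\Id+z)\|_{s+1}\le C(s)\|f\|_{s+1}(1+\|z\|_{s+1})^{s+1}.
\end{equation}

If $f\in C^{s+1}$ is nonnegative, then $0\le f(x)-h|\nabla f(x)|+[\nabla f]_\sigma h^{1+\sigma}$ for all $h>0$. Letting $h\to f(x)^{1/(1+\sigma)}$ gives the H\"older form of Glaeser's inequality \cite{Gla},
\begin{equation}\label{eq:glaeser}
|\nabla f|\le(1+[\nabla f]_\sigma)\,f^{\kappa}.
\end{equation}
In particular, $\nabla r$ is small wherever $r$ is small.

A cutoff argument shows that $\int\dm u\d\mu=0$ whenever $u$ is continuously differentiable and both $u$ and $\dm u$ are bounded.

\begin{lem}[Flows]\label{lem:flow}
Let $(v_t)_{0<t\le1}$ be a jointly continuous vector field, and let $\omega_t$ be the modulus of continuity of $\nabla^{m+1}v_t$. Assume that
\[
\int_0^1\|v_t\|_{m+1}\d t\le\Theta,\qquad\int_0^1\omega_t(h)\d t\le\Theta h^\alpha\quad\text{for all }h>0 .
\]
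Then the flow $\partial_tX_t=v_t\circ X_t$, $X_0=\Id$, satisfies $\|X_1^{\pm1}-\Id\|_{s+1}\le C\Theta e^{C\Theta}$ with $C=C(s)$.
\end{lem}

\begin{proof}
By Fa\`a di Bruno's formula, $\partial_t\nabla^kX_t$ is the sum of $\nabla v_t(X_t)\nabla^kX_t$ and of terms $\nabla^jv_t(X_t)[\nabla^{k_1}X_t,\dots,\nabla^{k_j}X_t]$ with $j\ge2$ and $\sum_i k_i=k$. The number of terms depends only on $k$. Induction and Gronwall's lemma give $\|\nabla X_t\|_0\le e^\Theta$ and $\|X_t-\Id\|_{m+1}\le C\Theta e^{C\Theta}$. For $h=|x-y|\le1$, the same formula shows that $D_t:=|\nabla^{m+1}X_t(x)-\nabla^{m+1}X_t(y)|$ satisfies
\[
D_t'\le\|v_t\|_1D_t+Ce^{C\Theta}\big(\|v_t\|_{m+1}h+\omega_t(e^\Theta h)\big).
\]
Hence $D_1\le C\Theta e^{C\Theta}h^\alpha$. The inverse of $X_1$ is the time-one map of $-v_{1-t}$, to which the same argument applies.
\end{proof}

For such a field, any weakly continuous curve of probability measures solving $\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0$ satisfies $\rho_1=(X_1)_\#\rho_0$ \cite[Proposition 8.1.8]{AGS}.

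\subsection{The weighted divergence equation}

We use the maximum principle, Harnack's inequality and the interior Schauder estimates for uniformly elliptic equations as in \cite{GT}.

\begin{proof}[Proof of the degenerate Schauder estimate (Proposition \ref{prop:schauder})]
We normalize $\|g\|_s=1$.

\paragraph{Existence and uniqueness.}
The operator $A$ is uniformly elliptic on each ball. The solutions of $A\Psi=g$ in $B(0,j)$ with zero boundary values are bounded by $K$. By interior estimates, a subsequence converges to a solution $\Psi\in C^{s+2}_{\rm loc}$ with $|\Psi|\le K$. For large $C_1$, the function $\phi_0=C_1+(1+|x|^2)^{1/2}$ satisfies $A\phi_0\le0$. A bounded solution of the homogeneous equation is thus at most $\varepsilon\phi_0$ in modulus for every $\varepsilon>0$, so it vanishes.

\paragraph{Approximation by polynomials.}
Fix $x_0$, and write $r_0=r(x_0)$ and $y=x-x_0$. We claim that there is a polynomial $P$ in $y$, of degree at most $m$ and with coefficients bounded by $C$, such that
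\begin{equation}\label{eq:approx}
|\Psi-P|+|g-AP|\le C(|y|+r_0)^s\qquad\text{for }|y|\le1 .
\end{equation}
Let $r_*>0$ be a small constant to be chosen. If $r_0\ge r_*$, we take $P=0$. Assume from now on that $r_0<r_*$.

Let $\mathcal T$ send a function to its Taylor polynomial of order $m$ at $x_0$. Define $\hat A$ like $A$, with $r$ replaced by $\hat r=r-r_0-\nabla r(x_0)\cdot y$. If $m\ge1$, then $\hat r=O(|y|^2)$. Hence, for $P$ homogeneous of degree $k\le m$, the polynomial $\mathcal T\hat AP$ equals $-q(x_0)P$ plus terms of degree greater than $k$. This also holds if $m=0$.

On polynomials of degree at most $m$, the map $\mathcal T\hat A$ is therefore triangular, with bounded entries and diagonal entries at most $-1/K$. Its inverse is bounded by $C$. By \eqref{eq:glaeser}, $\mathcal T(A-\hat A)$ has norm at most $C(r_0+|\nabla r(x_0)|)\le Cr_*^\kappa$. For small $r_*$ we can thus solve $\mathcal TAP=\mathcal Tg$ with bounded coefficients. Since $g-AP$ is bounded in $C^s(B(x_0,1))$, we get $|g-AP|\le C|y|^s$.

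To bound $Z:=\Psi-P$, let $\eta\in(0,1)$ and $\phi=(|y|^2+\eta^{-2}r_0^2)^{1/2}$. By \eqref{eq:glaeser}, we can choose $r_*$ and $\rho_0\le1$, depending on $\eta$, so that $|\nabla r|\le\eta$ on $B(x_0,\rho_0)$. On this ball $r\le r_0+\eta|y|\le2\eta\phi$, and so
\[
A(\phi^s)\le(C\eta-1/K)\,\phi^s\le-\phi^s/(2K)
\]
once $\eta$ is fixed small enough. We have $|AZ|\le C\phi^s$ in $B(x_0,\rho_0)$, and $|Z|\le C\le C'\phi^s$ for $\rho_0\le|y|\le1$. The maximum principle gives $|Z|\le C\phi^s$ for $|y|\le1$, which proves \eqref{eq:approx}.

\paragraph{Rescaling.}
Let $\ell=r_0/(2K)\le1/2$, so that $r_0/2\le r\le3r_0/2$ on $B(x_0,\ell)$. On the unit ball, $z\mapsto\ell^{-s}Z(x_0+\ell z)$ solves a uniformly elliptic equation whose coefficients are bounded in $C^s$. By \eqref{eq:approx}, this function is bounded, and so is the right-hand side $\ell^{-s}(g-AP)(x_0+\ell z)$. The top-order H\"older seminorm of the latter is invariant under this scaling, so it is bounded in $C^s$. The interior Schauder estimate gives
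\begin{equation}\label{eq:local}
|\nabla^kZ|\le Cr_0^{s-k},\qquad[\nabla^kZ]_\alpha\le Cr_0^{m-k}\qquad\text{on }B(x_0,\ell/2),\quad 0\le k\le m+2 .
\end{equation}
In particular $\|\Psi\|_m\le C$, as $x_0$ is arbitrary.

\paragraph{Global bounds.}
By \eqref{eq:local}, $|\mathcal T\Psi-P|=|\mathcal TZ|\le C(|y|+r_0)^s$. We deduce that $|\Psi-\mathcal T\Psi|\le C|y|^s$ for $|y|\le1$, using \eqref{eq:approx} if $|y|\ge\ell/2$ and \eqref{eq:local} otherwise. Consequently, the Taylor polynomials of $\Psi$ at two points at distance $h\le1/2$ differ by at most $Ch^s$ on a ball of radius $h$. Their $m$-th derivatives then differ by at most $Ch^\alpha$. Thus $\|\Psi\|_s\le C$.

For $j=1,2$, let $F_j=r^j\nabla^{m+j}\Psi$. Since $\nabla^{m+j}P=0$, \eqref{eq:local} shows that $|F_j|\le Cr^\alpha$ everywhere and that $[F_j]_\alpha\le C$ on $B(x_0,\ell/2)$. If $|x-x_0|\ge\ell/2$, then $r(x)+r_0\le C|x-x_0|$, so that $|F_j(x)-F_j(x_0)|\le C|x-x_0|^\alpha$ in this case too. Hence $\|F_j\|_\alpha\le C$.

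By Leibniz's rule, each derivative of order at most $m$ of $r\nabla\Psi$ or $r^2\nabla^2\Psi$ is a sum of products of derivatives of $r$ of order at most $m$ with one of $\Psi,\dots,\nabla^m\Psi,F_1,F_2$. All these factors are bounded in $C^\alpha$, which concludes the proof.
\end{proof}

\begin{proof}[Construction of the Lyapunov vector field (Proposition \ref{prop:lyap})]
We build one field that works where $r$ is small and another that works where it is not, and then we combine them.

\paragraph{A field for small $r$.}
Let $\tilde a$ be a mollification of $a$ with $\|a-\tilde a\|_0\le1/(4K^3)$ and $\|\tilde a\|_{s+1}\le C$. Since $r+|a|\ge1/K$, we have $a\cdot\tilde a\ge1/(4K^2)-r^2$. The functions $\dm(r\tilde a)$ and $r^2\,\dm(\tilde a/r)$ are equal to $r\nabla\cdot\tilde a\pm\nabla r\cdot\tilde a-a\cdot\tilde a$. By \eqref{eq:glaeser}, with $c_0=1/(16K^2)$ and a suitable $C_0$,
\begin{equation}\label{eq:steep}
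\dm(r\tilde a)\le-2c_0+C_0r^2,\qquad r^2\,\dm(\tilde a/r)\le-2c_0+C_0r^2 .
\end{equation}

\paragraph{The ball.}
Integrating the first inequality gives $\int r^2\d\mu\ge2c_1^2$, where $c_1^2=c_0/C_0$. Hence $\mu(r\ge c_1)\ge c_1^2/K^2$. The coordinates have variance at most $\CP$, so at least half of this mass lies in a ball of radius $C$. Cover that part of $\{r\ge c_1\}$ by at most $C$ balls of radius $c_1/(10K)$ centered in $\{r\ge c_1\}$. One of them, $B$, has $\mu(B)\ge c$. Moreover $r\ge c_1/2$ on $5B$.

\paragraph{A field for $r$ bounded below.}
Let $\chi$ be a standard cutoff with $\mathbf 1_B\le\chi\le\mathbf 1_{2B}$. The Poincar\'e inequality and $\mu(B)\ge c$ give $\theta\in[c,1]$ such that
\[
2\theta\int f^2\d\mu\le\int(|\nabla f|^2+\chi f^2)\d\mu,\qquad f\in H^1(\mu).
\]
As in \cite{CG}, the Lax--Milgram theorem then yields $W\in H^1(\mu)$ with $-\Delta_\mu W+(\chi-\theta)W=\chi$. Testing with the negative part of $W$ gives $W\ge0$. Elliptic regularity and the strong maximum principle give $W\in C^{s+2}_{\rm loc}$ and $W>0$. Outside $2B$, the field $G=\nabla\log W$ satisfies
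\[
\dm G=-\theta-|G|^2 .
\]

Let $\varepsilon\in(0,1)$ and $\zeta=\zeta_0(r/\varepsilon)\,\zeta_1$. Here $\zeta_0,\zeta_1$ are smooth cutoffs with values in $[0,1]$. The first vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. The second vanishes on $3B$ and equals $1$ outside $4B$. Each point of the support of $\zeta$ is the center of a ball of radius $c(\varepsilon)$ which avoids $2B$ and on which $r\ge\varepsilon/4$. On this ball, $\nabla V=a/r$ is bounded in $C^s$ by $C(\varepsilon)$. Harnack's inequality and the Schauder estimates for $\Delta_\mu W=-\theta W$ therefore give $\|\zeta^2G\|_{s+1}\le C(\varepsilon)$. Furthermore,
\begin{equation}\label{eq:flat}
\dm(\zeta^2G)=-\theta\zeta^2-\zeta^2|G|^2+2\zeta\nabla\zeta\cdot G\le-\theta\zeta^2+|\nabla\zeta|^2 .
\end{equation}

\paragraph{Combining the two fields.}
Set $H=\tilde a/r+(C_0/\theta)\zeta^2G$. By \eqref{eq:steep} and \eqref{eq:flat},
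\[
r^2\,\dm H\le-2c_0+C_0r^2(1-\zeta^2)+(C_0/\theta)\,r^2|\nabla\zeta|^2 .
\]
Outside $4B$, the last two terms vanish where $r>\varepsilon$. Where $r\le\varepsilon$, their sum is at most $C(\varepsilon^2+\varepsilon^{2\kappa})$ by \eqref{eq:glaeser}, with $C$ independent of $\varepsilon$. We fix $\varepsilon$ so that $r^2\,\dm H\le-c_0$ outside $4B$. Then $\|rH\|_{s+1}\le C$.

Finally, for $\lambda\in(0,1)$, let $U=r^2H/(r^2+\lambda^2)$. We compute
\[
(r^2+\lambda^2)\,\dm U=r^2\,\dm H+\frac{2\lambda^2}{r^2+\lambda^2}\,\nabla r\cdot(rH).
\]
The last term is at most $C\lambda^2r^\kappa/(r^2+\lambda^2)\le C\lambda^\kappa$. We fix $\lambda$ so that this is at most $c_0/2$. Then $\dm U\le-c$ outside $4B$. Both $U/r=rH/(r^2+\lambda^2)$ and $U$ are bounded in $C^{s+1}$, so $\|U\|_{\X^s}\le C$.
\end{proof}

\begin{proof}[Construction of the right inverse (Proposition \ref{prop:div}, (a)$\Rightarrow$(b))]
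The formula $\dm u=\nabla\cdot u-a\cdot u/r$ shows that $\X^s$ is mapped into $C^s_\mu$. Let $U$ and $B$ be as in Proposition \ref{prop:lyap}, and let $x_0$ be the center of $B$. Take a cutoff $\chi_1$ with $\mathbf 1_{4B}\le\chi_1\le\mathbf 1_{\frac92B}$, and set
\[
\Lambda=1+\|\dm U\|_0,\qquad q=\Lambda\chi_1-\dm U\ge c,\qquad p=2\nabla r-a+U/r .
\]
Given $\varphi\in C^s_\mu$, let $\Psi$ be the bounded solution of $A\Psi=\varphi$. Proposition \ref{prop:schauder} applies with either exponent $\tau\in\{\sigma,s\}$, and it concerns the same $\Psi$ in both cases by uniqueness. The field $u_1=r^2\nabla\Psi+\Psi U$ satisfies
\begin{align*}
\dm u_1&=A\Psi+\Lambda\chi_1\Psi=\varphi+\Lambda\chi_1\Psi,\\
u_1/r&=r\nabla\Psi+\Psi\,U/r,\\
\nabla u_1&=r^2\nabla^2\Psi+2(r\nabla\Psi)\otimes\nabla r+(U/r)\otimes(r\nabla\Psi)+\Psi\nabla U .
\end{align*}
Hence $\|u_1\|_{\X^\tau}\le C\|\varphi\|_\tau$, and $\int\chi_1\Psi\d\mu=0$.

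It remains to remove the error $\Lambda\chi_1\Psi$. The function $h=\Lambda\chi_1\Psi e^{V(x_0)-V}$ has zero Lebesgue integral. Since $r\ge c$ on $5B$, it satisfies $\|h\|_{\tau+1}\le C\|\varphi\|_\tau$. Let $\beta$ be a standard smooth probability density supported in $B$. We use Bogovski\u\i's formula \cite{Bog},
\[
w(x)=-\int_0^1\!\!\int_{\R^d}z\,\beta(x-tz)\,h(x+(1-t)z)\d z\d t .
\]
The field $w$ is supported in the closure of $\frac92B$. Only bounded $z$ contribute, so $\|w\|_{\tau+1}\le C\|h\|_{\tau+1}$. Moreover,
\[
\nabla\cdot w(x)=\int_{\R^d}\!\int_0^1\partial_t\big[\beta(x-tz)\,h(x+(1-t)z)\big]\d t\d z=h(x).
\]
Thus $R\varphi:=u_1-e^{V-V(x_0)}w$ has all the required properties.
\end{proof}

The converse implication is proved in Subsection \ref{sec:nec}.

\subsection{The Dacorogna--Moser construction}

\begin{proof}[Proof of sufficiency (Theorem \ref{thm:main}(i))]
For $u\in\X^s$ with $\|\nabla u\|_0\le1/2$, the map $\Phi=\Id+u$ is a diffeomorphism. We set
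\[
J(u)=\det(I+\nabla u)\,e^{V-V\circ\Phi},\qquad N(u)=J(u)-1-\dm u .
\]
A change of variables gives $\Phi_\#(J(u)\cdot\mu)=\mu$. In particular, $N(u)$ has zero $\mu$-mean.

\paragraph{The nonlinear term.}
We claim that if $u,u'\in\X^s$ have $\X^\sigma$-norm at most $\varepsilon$, and $\varepsilon$ is small enough, then
\begin{equation}\label{eq:N}
\begin{aligned}
\|N(u)-N(u')\|_\sigma&\le C\varepsilon^\sigma\|u-u'\|_{\X^\sigma},\\
\|N(u)\|_s&\le C\varepsilon^\sigma\|u\|_{\X^s}+C\|u\|_{\X^\sigma}.
\end{aligned}
\end{equation}
Let $z\in\X^s$ with $\|z\|_{\X^\sigma}\le\varepsilon$. We have
\[
Q_z:=\frac{r\circ(\Id+z)}{r}=1+\int_0^1\nabla r\circ(\Id+tz)\d t\cdot\frac zr .
\]
By \eqref{eq:prod} and \eqref{eq:comp}, $\|Q_z-1\|_\tau\le C\|z\|_{\X^\tau}$ for $\tau\in\{\sigma,s\}$. In particular $1/2\le Q_z\le2$, and by \eqref{eq:moser} the same bounds hold for $\|1/Q_z-1\|_\tau$. Next, consider
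\[
E_z:=r\,\big(\nabla V\circ(\Id+z)-\nabla V\big)=\frac{a\circ(\Id+z)-a}{Q_z}+a\Big(\frac1{Q_z}-1\Big).
\]
The function $a\circ(\Id+z)-a$ is bounded by $C\varepsilon^{2\sigma}$ in $L^\infty$ and by $C$ in $C^{2\sigma}$. It is thus bounded by $C\varepsilon^\sigma$ in $C^\sigma$. Using \eqref{eq:prod} and \eqref{eq:comp} again, we get
\[
\|E_z\|_\sigma\le C\varepsilon^\sigma,\qquad\|E_z\|_s\le C(1+\|z\|_{\X^s}).
\]
The remainder $Y(u):=V\circ(\Id+u)-V-\nabla V\cdot u$ satisfies $Y(0)=0$ and
\[
Y(u)-Y(u')=\int_0^1E_{u'+t(u-u')}\d t\cdot\frac{u-u'}r .
\]
By \eqref{eq:prod}, both inequalities in \eqref{eq:N} hold with $Y$ in place of $N$.

Now write $N(u)=-Y(u)+\mathcal Q(\xi(u))$, where
\[
\xi(u)=\big(\nabla u,\ a\cdot u/r+Y(u)\big),\qquad\mathcal Q(L,y)=\det(I+L)e^{-y}-1-\operatorname{tr}L+y .
\]
The bounds on $Y$ give $\|\xi(u)\|_s\le C\|u\|_{\X^s}$ and $\|\xi(u)-\xi(u')\|_\sigma\le C\|u-u'\|_{\X^\sigma}$. Since $\mathcal Q$ is smooth and vanishes to second order at the origin, \eqref{eq:prod} and \eqref{eq:moser} yield
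\[
\|\mathcal Q(\xi(u))\|_s\le C\varepsilon\|u\|_{\X^s},\qquad\|\mathcal Q(\xi(u))-\mathcal Q(\xi(u'))\|_\sigma\le C\varepsilon\|u-u'\|_{\X^\sigma}.
\]
This proves \eqref{eq:N}.

\paragraph{Data that are small in $C^\sigma$.}
Let $g\in C^s_\mu$. Define $u_0=0$ and $u_{k+1}=R(g-N(u_k))$. Let $C_1$ be the constant in Proposition \ref{prop:div}, and set $\varepsilon=2C_1\|g\|_\sigma$. There is $\varepsilon_1>0$, independent of $\|g\|_s$, such that if $\|g\|_\sigma\le\varepsilon_1$, then \eqref{eq:N} gives by induction $\|u_k\|_{\X^\sigma}\le\varepsilon$ and
\[
\|u_{k+2}-u_{k+1}\|_{\X^\sigma}\le\tfrac12\|u_{k+1}-u_k\|_{\X^\sigma},\qquad
\|u_{k+1}\|_{\X^s}\le C\|g\|_s+\tfrac12\|u_k\|_{\X^s}.
\]
The sequence therefore converges in $\X^\sigma$ and stays bounded in $\X^s$. Its limit $u$ satisfies
\begin{equation}\label{eq:small}
J(u)=1+g,\qquad\|u\|_{\X^s}\le C\|g\|_s,\qquad\|\nabla u\|_0\le1/2,\qquad Q_u\ge1/2 .
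\end{equation}

\paragraph{General data.}
From now on, constants may depend on $M$ and on $\delta\le1$. Let $f=1+\varphi$, and let $f_\eta\ge\delta$ be its mollification at scale $\eta$. Set
\[
F=f_\eta\int\frac f{f_\eta}\d\mu,\qquad g=\frac fF-1 .
\]
We have $\|f-f_\eta\|_\sigma\le C\eta^\sigma\|\varphi\|_s$ and $\|1/f_\eta\|_s\le C$. We can thus fix $\eta$, independently of $\varphi$, so that $F\ge\delta/2$ and $\|g\|_\sigma\le\varepsilon_1$. Then $g\in C^s_\mu$ and $\|g\|_s+\|F-1\|_{s+1}\le C\|\varphi\|_s$.

Let $\Phi=\Id+u$, with $u$ as in \eqref{eq:small}. The inverse function theorem in H\"older spaces bounds $\nabla\Phi^{-1}$ in $C^s$ by $C$. Since $\Phi^{-1}-\Id=-u\circ\Phi^{-1}$, we get $\|\Phi^{\pm1}-\Id\|_{s+1}\le C\|\varphi\|_s$. Moreover, $f=F\,J(u)$ implies
\[
\Phi_\#(f\cdot\mu)=(1+\psi)\cdot\mu,\qquad\psi:=F\circ\Phi^{-1}-1 .
\]
The new perturbation has gained a derivative: $\|\psi\|_{s+1}\le C\|\varphi\|_s$. It has zero mean, and $1+\psi\ge\delta/2$.

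The measures $(1+t\psi)\cdot\mu$ solve the continuity equation with velocity $v_t=-R\psi/(1+t\psi)$, and
\[
\|v_t\|_{s+1}+\|v_t/r\|_0\le C\|\varphi\|_s .
\]
The flow of this field satisfies $(X_1)_\#\mu=(1+\psi)\cdot\mu$. By Lemma \ref{lem:flow} and \eqref{eq:chain}, the map $T:=\Phi^{-1}\circ X_1$ satisfies \eqref{eq:DM}.

\paragraph{Decay of the displacement.}
Since $r$ is Lipschitz, Gronwall's lemma gives $|X_1^{\pm1}-\Id|\le C\|\varphi\|_s\,r$. The same bound holds for $\Phi$ by \eqref{eq:small}, and for $\Phi^{-1}$ because $Q_u\ge1/2$. It passes to compositions, again because $r$ is Lipschitz. As $r(1+|\nabla V|)\le2K$, this proves \eqref{eq:decay}.
\end{proof}

\subsection{Necessity of the assumptions}\label{sec:nec}

\begin{proof}[Proof of necessity (Theorem \ref{thm:main}(ii) and (iii))]
Let $\varphi\in C^s_\mu$. For small $t>0$, let $T_t$ be a map given by $\DM$ for $t\varphi$. The fields $(T_t-\Id)/t$ are bounded in $C^{s+1}$. Along a sequence $t\to0$, they converge locally uniformly to some $u\in C^{s+1}$. Passing to the limit in $t\int f\varphi\d\mu=\int(f\circ T_t-f)\d\mu$ gives
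\begin{equation}\label{eq:weak}
\int f\varphi\d\mu=\int\nabla f\cdot u\d\mu
\end{equation}
for $f\in C_c^\infty$. By approximation, this extends to bounded Lipschitz $f$.

\paragraph{The Cheeger inequality.}
Take $\varphi=1-\chi/\int\chi\d\mu$, where $\chi\ge0$ is a smooth, radially nonincreasing bump supported in $B_1:=B(0,1)$. For $f\ge0$, \eqref{eq:weak} gives
\[
\int f\d\mu\le\|u\|_0\int|\nabla f|\d\mu+C\int_{B_1}f\d\mu .
\]
Apply this to $|f-\bar f|$, where $\bar f$ is the Lebesgue average of $f$ on $B_1$. Since $V$ is bounded on $B_1$, the $L^1$ Poincar\'e inequality on the ball bounds the last term by $C\int|\nabla f|\d\mu$. Thus $\Ch<\infty$.

\paragraph{The scale on the line.}
Let $d=1$. Take a smooth nondecreasing $\varphi\not\equiv0$ with zero mean, constant on each of $(-\infty,-1]$ and $[1,\infty)$. Both constants are then nonzero. By \eqref{eq:weak}, and since $ue^{-V}$ is integrable,
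\[
u(x)e^{-V(x)}=\int_x^\infty\varphi\d\mu>0 .
\]
Hence $V$ is continuously differentiable and $uV'=u'+\varphi\in C^s$. Outside $[-1,1]$, \eqref{eq:glaeser} gives $|uV'|\ge c-Cu^\kappa$. On $[-1,1]$, $u$ is bounded below. So $r=u$ is an admissible scale.

\paragraph{The scale for radial measures.}
Let $d\ge2$ and $V(x)=v(|x|)$. Take $\varphi$ as in the proof of the Cheeger inequality. Averaging over the orthogonal group, we may assume that $u(x)=b(|x|)\,x/|x|$, with $b\in C^{s+1}([0,\infty))$. Since $\varphi$ is radially nondecreasing with zero mean, \eqref{eq:weak} gives
\[
\varrho^{d-1}e^{-v(\varrho)}b(\varrho)=-\int_0^\varrho\varphi(t)\,e^{-v(t)}t^{d-1}\d t>0,\qquad\varrho>0 .
\]
Therefore $bv'=b'+(d-1)b/\varrho+\varphi$ on $(0,\infty)$. Together with the assumption at the origin, this shows that $V\in C^{s+1}_{\rm loc}(\R^d)$. Let $r\in C^{s+1}$ be positive and equal to $b(|x|)$ outside $B_1$. Then $r\nabla V\in C^s$. Outside $B_1$, \eqref{eq:glaeser} gives $r|\nabla V|\ge1-Cr^\kappa$. So $r$ is admissible.
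\end{proof}

\begin{proof}[Proof of the converse in Proposition \ref{prop:div}, (b)$\Rightarrow$(a)]
For a constant vector $e$, the field $re$ lies in $\X^s$, and $\dm(re)=e\cdot(\nabla r-a)$. Hence $a\in C^s$. Take $\varphi=1-\chi/\int\chi\d\mu$ as above, and $u\in\X^s$ with $\dm u=-\varphi$. Then \eqref{eq:weak} holds, so $\Ch<\infty$ by the previous proof.

For large $C$, the functions $Cr\pm u_i$ are nonnegative, so \eqref{eq:glaeser} gives $|\nabla u|\le Cr^\kappa$. Outside $B_1$ we obtain
\[
1=|\nabla\cdot u-a\cdot u/r|\le C(r^\kappa+|a|).
\]
Thus $r+|a|$ is bounded below on $\R^d$.
\end{proof}

\subsection{The dimension-free construction}

In this subsection, no constant depends on $d$.

\begin{proof}[Proof of the parabolic estimates (Proposition \ref{prop:parab})]
Since $\nabla^2V\ge-K$, the reverse local Poincar\'e inequality \cite[Theorem 4.7.2]{BGL} gives
\begin{equation}\label{eq:grad}
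\|S_tg\|_1\le Ct^{-1/2}\|g\|_0,\qquad0<t\le1 .
\end{equation}
Mollification does not increase the bounds on $V$ and $g$, and the associated diffusion is stable under it. We may therefore assume that $g$ and $\nabla^2V$ have bounded derivatives of all orders. Differentiating the stochastic flow then shows that the same holds for $S_tg$, uniformly in $t\le1$.

Let $\partial_I$ be a product of $k\le m+1$ derivatives along unit vectors. Duhamel's formula reads
\begin{equation}\label{eq:duh}
\partial_IS_tg=S_t\partial_Ig-\int_0^tS_{t-t'}\Big(\sum_{\emptyset\ne J\subseteq I}\partial_J\nabla V\cdot\nabla\partial_{I\setminus J}S_{t'}g\Big)\d t' .
\end{equation}
The sum is bounded by $C\|S_{t'}g\|_k$, so Gronwall's lemma gives $\|S_tg\|_k\le C\|g\|_k$. Applying \eqref{eq:grad} to each term of \eqref{eq:duh} then proves \eqref{eq:par1} for $\gamma=0$.

The cases $k=0,1$ and the semigroup property give $\|S_tg\|_2\le Ct^{-1}\|g\|_0$. By interpolation, $\|S_tg\|_{1+\gamma}\le Ct^{-(1+\gamma)/2}\|g\|_0$. This singularity is integrable, so inserting it in \eqref{eq:duh} proves \eqref{eq:par1} in general.

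For $f\in C^\alpha$, let $f_1(x)=\inf_y\{f(y)+L|x-y|\}$ with $L=\|f\|_\alpha t^{(\alpha-1)/2}$. Then $\|f_1\|_1\le L$ and $\|f-f_1\|_0\le\|f\|_\alpha t^{\alpha/2}$. It follows that $\|S_tf\|_1\le Ct^{(\alpha-1)/2}\|f\|_\alpha$. Using this in \eqref{eq:duh} with $k=m$ gives $\|S_tg\|_{m+1}\le Ct^{(\alpha-1)/2}\|g\|_s$. Writing $S_t=S_{t/2}S_{t/2}$ and applying \eqref{eq:par1} with $k=m+1$ proves \eqref{eq:par2}.
\end{proof}

\begin{proof}[Proof of the dimension-free estimates (Theorem \ref{thm:free})]
We transport both $(1+\varphi)\cdot\mu$ and $\mu$ to the smoother measure $\nu:=(1+S_1\varphi)\cdot\mu$.

\paragraph{Heat flow up to time one.}
The measures $(1+S_t\varphi)\cdot\mu$ solve the continuity equation with velocity $v_t=-\nabla\log(1+S_t\varphi)$. Since $-1+\delta\le S_t\varphi\le M$, \eqref{eq:moser} and \eqref{eq:par2} give
\[
\|v_t\|_{m+1+\gamma}\le Ct^{-1+(\alpha-\gamma)/2}\|\varphi\|_s .
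\]
The case $\gamma=0$ shows that $\int_0^1\|v_t\|_{m+1}\d t\le C\|\varphi\|_s$. Combining it with the case $\gamma=(1+\alpha)/2$, we get
\[
\int_0^1\omega_t(h)\d t\le C\|\varphi\|_s\Big(\int_0^{h^2}t^{-1+\alpha/2}\d t+h^\gamma\int_{h^2}^\infty t^{-1+(\alpha-\gamma)/2}\d t\Big)\le C\|\varphi\|_sh^\alpha .
\]
By Lemma \ref{lem:flow}, the flow $X_1$ sends $(1+\varphi)\cdot\mu$ to $\nu$ and satisfies $\|X_1^{\pm1}-\Id\|_{s+1}\le C\|\varphi\|_s$.

\paragraph{A smooth solution of the divergence equation.}
By Cheeger's inequality, the linear form $\nabla f\mapsto-\int f\varphi\d\mu$ has norm at most $\Ch\|\varphi\|_0$ on the gradients of bounded Lipschitz functions in $L^1(\mu;\R^d)$. The Hahn--Banach theorem gives a measurable field $w_0$ such that, for all such $f$,
\[
\int\nabla f\cdot w_0\d\mu=-\int f\varphi\d\mu,\qquad\|w_0\|_0\le\Ch\|\varphi\|_0 .
\]
Let $\vec S_t$ be the self-adjoint semigroup on $L^2(\mu;\R^d)$ generated by $\Delta_\mu-\nabla^2V$, and let $w_t=\vec S_tw_0$. For $0\le t_0\le t\le1$,
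\[
w_t=S_{t-t_0}w_{t_0}-\int_{t_0}^tS_{t-t'}(\nabla^2V\,w_{t'})\d t' .
\]
Iterating this formula with $t_0=0$ gives $\|w_t\|_0\le e^K\|w_0\|_0$.

Let $t_k=k/(m+1)$, and suppose that $\|w_t\|_k\le C\|w_0\|_0$ on $[t_k,1]$ for some $k\le m$. Then $\nabla^2V\,w_t$ obeys the same bound. We take $t_0=t_k$ and apply \eqref{eq:par1} to $e\cdot w_t$ for all unit vectors $e$. This gives $\|w_t\|_{k+1+\alpha}\le C\|w_0\|_0$ on $[t_{k+1},1]$. By induction,
\[
\|w_1\|_{s+1}\le C\,\Ch\|\varphi\|_0 .
\]

For $f\in C_c^\infty$, the field $\nabla S_tf$ lies in $W^{1,\infty}$ for $t>0$ and tends to $\nabla f$ in $L^2(\mu)$ as $t\to0$. It is a weak solution of $\partial_tw=\Delta_\mu w-\nabla^2V\,w$. Hence $\nabla S_tf=\vec S_t\nabla f$, and by symmetry
\[
\int\nabla f\cdot w_1\d\mu=\int\nabla S_1f\cdot w_0\d\mu=-\int f\,S_1\varphi\d\mu .
\]
That is, $\dm w_1=S_1\varphi$.

\paragraph{Moser's flow.}
By \eqref{eq:par2}, $\|S_1\varphi\|_{s+1}\le CM$. The field $-w_1/(1+tS_1\varphi)$ is therefore bounded in $C^{s+1}$ by $C\,\Ch\|\varphi\|_s$. Its flow $X_1'$ sends $\mu$ to $\nu$. By Lemma \ref{lem:flow} and \eqref{eq:chain}, the map $T=X_1^{-1}\circ X_1'$ satisfies the announced estimate. Taking $M=\delta=1/2$ and $\|\varphi\|_s\le1/(2\Gamma)$ gives $C_*\le C\Gamma$.

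\paragraph{The lower bound.}
The limit leading to \eqref{eq:weak} shows that
\[
\int f\varphi\d\mu\le C_*\|\varphi\|_s\int|\nabla f|\d\mu,\qquad f\in C_c^\infty,\quad\varphi\in C^s_\mu .
\]
Let $g$ have zero mean and $\|g\|_0\le1$. Iterating \eqref{eq:par1} gives $\|S_1g\|_s\le C$. Using also \eqref{eq:grad}, we find
\[
\int fg\d\mu=\int f\,S_1g\d\mu+\int_0^1\!\!\int\nabla f\cdot\nabla S_tg\d\mu\d t\le C(C_*+1)\int|\nabla f|\d\mu .
\]
The supremum of the left-hand side over such $g$ is $\inf_c\int|f-c|\d\mu$. By approximation, the inequality extends to bounded Lipschitz $f$. Hence $\Ch\le C(1+C_*)$.
\end{proof}

\end{document}
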